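\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage[pdfencoding=auto]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\trie}{\mathcal{T}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\suf}{\mathsf{suf}}
\newcommand{\anc}{\mathsf{anc}}
\newcommand{\child}{\mathsf{child}}
\newcommand{\lcp}{\mathsf{lcp}}
\newcommand{\ext}{\mathsf{ext}}
\newcommand{\rank}{\mathsf{rank}}
\newcommand{\jump}{\mathsf{jump}}
\newcommand{\STree}{\mathsf{STree}}
\newcommand{\Runs}{\mathsf{Runs}}
\newcommand{\Sq}{\mathsf{Sq}}
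\newcommand{\DGerm}{\mathsf{DGerm}}
\newcommand{\MGerm}{\mathsf{MGerm}}
\newcommand{\nil}{\mathit{nil}}

\begin{document}

\title{Computing runs on a trie in linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A run in a trie $\trie$ is a path from a node to one of its ancestors whose label is at least twice as long as its smallest period, and which cannot be lengthened at either end without changing that period.
We give a deterministic algorithm that finds all runs and all distinct squares of a trie with $n$ edges in $O(n)$ time, when the edge labels are integers bounded by a polynomial in $n$.
The fastest previous algorithm for runs, by Sugahara et al.\ [TCS 2021], takes $O(n\log\log n)$ time, and they left linear time as an open problem.
We obtain the result by carrying the method of Mieno et al.\ [ISAAC 2022] over from palindromes to repetitions.
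The role of the distinct palindromes is taken by certain strings made of a Lyndon word preceded by one of its suffixes, and we prove that a trie has at most $n$ of them.
We also obtain an $O(n)$-space data structure that lists the runs and the distinct squares of any string stored in $\trie$ in time linear in the output.
\end{abstract}

\section{Introduction}

A string of the form $xx$ with $x$ non-empty is a \emph{square}.
A \emph{run} in a string is an occurrence of a substring that is at least twice as long as its smallest period and cannot be extended in either direction with that period.
Every occurrence of a square lies inside a run, so the runs describe all the squares of a string compactly.

Two main approaches find the runs of a string of length $m$ in $O(m)$ time over an integer alphabet.
Kolpakov and Kucherov~\cite{KK99} proved that there are $O(m)$ runs and computed them from the Lempel--Ziv factorization.
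Bannai et al.~\cite{Bannai17} proved that there are fewer than $m$, by showing that one period of each run is the longest Lyndon word starting at some position, for one of two opposite orders of the alphabet.
Their algorithm extends each such Lyndon word in both directions by longest common extension (LCE) queries.
Ellert and Fischer~\cite{EF21} made this approach work in linear time over general ordered alphabets.

A companion problem asks which squares occur, regardless of where.
A string of length $m$ has at most $2m$ \emph{distinct squares}~\cite{FS98}, and they can be found in $O(m)$ time~\cite{GS04,Crochemore14,BIK17}.

This paper studies both problems on a \emph{trie}.
A trie with $n$ edges can store strings of total length $\Theta(n^2)$, so treating the strings one by one is too slow.
Sugahara et al.~\cite{Sugahara21} showed that such a trie has fewer than $n$ runs and computed them in $O(n\log\log n)$ time over an integer alphabet.
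They asked whether $O(n)$ time is possible, and Ellert and Fischer~\cite{EF21} also point to the trie case as open.
Only one step of the known algorithm is superlinear, namely the extension of the Lyndon words towards the leaves.
This step consists of $O(n)$ \emph{path-tree} LCE queries.
A general data structure for such queries with $O(n\,\mathrm{polylog}\,n)$ space needs $\Omega(\log\log n)$ query time~\cite{Bille16}, and the batched method of~\cite{Sugahara21} spends $O(\log\log n)$ time per query.

We answer the question of Sugahara et al.\ affirmatively: all runs of a trie over an integer alphabet can be computed deterministically in $O(n)$ time and space.
The same bounds hold for the distinct squares, for which we know of no earlier linear-time algorithm on tries.

Our starting point is the algorithm of Mieno, Funakoshi and Inenaga~\cite{MFI22} for palindromes on a trie.
They avoid LCE queries towards the leaves by extending \emph{all occurrences of one string together}, one character at a time, on the leaves of the suffix tree of the trie.
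Jump-arrays skip the occurrences that can be extended.
Each step is then paid for either by a distinct palindrome or by a maximal palindrome, and there are $O(n)$ of both.
To use this accounting for runs, we need a family of strings that is small and that can be grown from known seeds.
The squares themselves do not suffice: a Lyndon word may have to be extended a long way before it becomes a square, and it may never become one.
We therefore work with the intermediate strings of this extension, which we call \emph{germs}.
Our main combinatorial result is that a trie has at most $n$ distinct germs, although they can occur $\Omega(n\log n)$ times.
The proof rests on a recurrence property of germs (Lemma~\ref{lem:key}), which is analogous to the property used by Droubay et al.~\cite{DJP01} to count palindromes.
The same property shows that only $O(\log n)$ germs start at any node, and this lets us handle large alphabets without randomization.

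Finally, we show that $O(n)$ words suffice to report the runs, or the distinct squares, of any string stored in the trie in output-linear time.
This matches what~\cite{MFI22} achieves for palindromes on these strings.

\section{Preliminaries}

We use the word RAM with $\Theta(\log n)$-bit words and standard operations, including multiplication.
Logarithms are to base $2$.

\subsection{Strings and repetitions}

We write $|S|$ for the length of a string $S$, $S[i]$ for its $i$th character, $S[i..j]$ for a substring, and $\varepsilon$ for the empty string.
A suffix of $S$ is \emph{proper} if it is shorter than $S$.
The length of the longest common prefix of $S$ and $S'$ is $\lcp(S,S')$.
For a non-empty string $x$, let $x^\omega = xxx\cdots$.

An integer $p\ge1$ is a \emph{period} of $S$ if $S[i]=S[i+p]$ whenever both sides are defined.
A non-empty string is \emph{primitive} if it is not $x^k$ for any $k\ge2$.
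Every non-empty string is a power of a unique primitive string, and the squares are exactly the strings $x^{2k}$ with $x$ primitive and $k\ge1$.
The \emph{rotation} of $x$ by $t$, for $0\le t<|x|$, is $x[t+1..|x|]\,x[1..t]$.

A total order on the alphabet induces the lexicographic order $\prec$ on finite and infinite strings, in which a string precedes its proper extensions.
A non-empty string is a \emph{Lyndon word} if it is smaller than each of its non-empty proper suffixes.
We use three standard facts (see~\cite{Lothaire}).
\begin{itemize}
\item[(L1)] A Lyndon word $L$ has no period less than $|L|$. So a non-empty proper suffix $Y$ of $L$ is not a prefix of $L$, and $LX\prec YX'$ for all strings $X,X'$.
\item[(L2)] All rotations of a Lyndon word are primitive. If $x$ is primitive, its rotation by $t$ is a Lyndon word for exactly one $t$.
\item[(L3)] If $x$ is primitive, every substring of $x^\omega$ of length at least $2|x|$ has smallest period $|x|$. Indeed, it contains the Lyndon rotation of $x$, and (L1) applies.
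\end{itemize}

\subsection{Tries and repetitions}

Let $\trie$ be a \emph{trie}, that is, a rooted tree with one character on each edge, in which edges to siblings carry different characters.
It has $n\ge2$ edges.
The labels are integers bounded by a polynomial in $n$, so after a radix sort we may assume that they lie in $[1..n]$.
We also assume that the root has one child, and that the label $\$$ of this edge is used nowhere else.
This can be arranged by adding a new root, which changes neither the runs nor the squares.

Labels are read towards the root, as in~\cite{Sugahara21,MFI22}.
The string on the path from a node $\bu$ to the root is $\suf(\bu)$.
Different nodes have different such strings.
Every node counts as its own ancestor, and $\anc(\bu,k)$ is the ancestor $k$ edges above $\bu$.
We write $\child(\bu,c)$ for the \emph{$c$-child} of $\bu$, the node whose string is $c\,\suf(\bu)$, and set $\child(\bu,c)=\nil$ if there is none.
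After $O(n)$-time preprocessing, level ancestors~\cite{BF04} and lowest common ancestors (LCAs)~\cite{BF00} take $O(1)$ time.
In particular, any character of $\suf(\bu)$ can be read in $O(1)$ time.

For $1\le p\le|\suf(\bu)|$, the longest prefix of $\suf(\bu)$ with period $p$ has length
\[
\ext(\bu,p)=p+\lcp\bigl(\suf(\bu),\suf(\anc(\bu,p))\bigr).
\]
Let $S=\suf(\bu)[1..m]$ have smallest period $p$, with $m\ge 2p$.
Every character of $S$ occurs at least twice in $S$, so $S$ does not contain $\$$ and $m<|\suf(\bu)|$.
The triple $(\bu,m,p)$ is a \emph{run} of $\trie$ if $p$ is a period neither of $\suf(\bu)[1..m+1]$ nor of $cS$ for any $c$ with $\child(\bu,c)\ne\nil$.
This is equivalent to the definition in~\cite{Sugahara21}.
By (L3), it can be restated as follows.

\begin{observation}\label{obs:run}
A triple $(\bu,m,p)$ is a run iff $m=\ext(\bu,p)\ge2p$, the string $\suf(\bu)[1..p]$ is primitive, and $\child(\bu,\suf(\bu)[p])=\nil$.
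\end{observation}

Let $\Runs(\trie)$ be the set of runs, and let $\Sq(\trie)$ be the set of squares that are a prefix of some $\suf(\bu)$.

\begin{theorem}[\cite{Sugahara21}]
$|\Runs(\trie)|<n$.
\end{theorem}

A square is \emph{new} at $\bu$ if it is a prefix of $\suf(\bu)$ but not of $\suf(\bv)$ for any proper ancestor $\bv$ of $\bu$.
Fraenkel and Simpson~\cite{FS98} proved that at most two squares have their rightmost occurrence at any given position of a string.
Applying this to the first position of each $\suf(\bu)$ gives the next lemma.

\begin{lemma}[\cite{FS98}]\label{lem:fs}
At most two squares are new at each node. Hence $|\Sq(\trie)|\le2n$.
\end{lemma}

\subsection{Suffix tree and Lyndon words of a trie}

\noindent\textbf{\textsf{Suffix tree.}}
The \emph{suffix tree} $\STree(\trie)$ is the compacted trie of the strings $\suf(\bu)$ over the $n$ non-root nodes $\bu$.
Because of $\$$, none of these strings is a prefix of another, so each one ends at its own leaf.

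\begin{theorem}[\cite{Shibuya03}]\label{thm:stree}
For labels in $[1..n]$, the tree $\STree(\trie)$ with sorted edges can be built in $O(n)$ time and space.
\end{theorem}

LCA queries on $\STree(\trie)$ give $\lcp(\suf(\bu),\suf(\bv))$, and therefore $\ext(\bu,p)$, in $O(1)$ time.
For a given order of the alphabet, let $\bv_1,\dots,\bv_n$ be the non-root nodes of $\trie$ sorted so that $\suf(\bv_1)\prec\dots\prec\suf(\bv_n)$, and put $\rank(\bv_i)=i$.
We use two orders of the alphabet, the natural one and its reverse.
The sorted list is the leaf order of $\STree(\trie)$ for the first, and the reversed leaf order for the second.

\medskip\noindent\textbf{\textsf{Longest Lyndon prefixes.}}
For a non-root node $\bv$, let $k\ge1$ be the least integer with $\suf(\anc(\bv,k))\prec\suf(\bv)$.
It exists because the string of the root is empty.
Define $\lambda(\bv)=\suf(\bv)[1..k]$.

\begin{theorem}[\cite{Sugahara21}]\label{thm:lyndon}
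For either order, $\lambda(\bv)$ is the longest Lyndon prefix of $\suf(\bv)$, and all lengths $|\lambda(\bv)|$ can be computed in $O(n)$ time and space.
\end{theorem}

The nodes with a given value of $\lambda$ have consecutive ranks.
For strings, this is the grouping of suffixes used by Baier~\cite{Baier16}.
We need the following precise form.

\begin{lemma}\label{lem:interval}
For a Lyndon word $L$ and a non-root node $\bv$, we have $\lambda(\bv)=L$ iff $L\preceq\suf(\bv)\prec L^\omega$.
\end{lemma}
\begin{proof}
Each of the two conditions forces $\suf(\bv)=LX$ for some $X$.
By (L1), $\suf(\anc(\bv,k))\succ\suf(\bv)$ for $1\le k<|L|$.
So $\lambda(\bv)=L$ iff $X\prec LX$.
If $X\prec LX$, then $X\prec LX\prec L^2X\prec\cdots$.
Otherwise $X\succ LX\succ L^2X\succ\cdots$.
For large $k$, the strings $L^kX$ and $L^\omega$ share their first $|X|+1$ characters, so they compare with $X$ in the same way.
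Thus $X\prec LX$ iff $X\prec L^\omega$, which holds iff $LX\prec L^\omega$.
\end{proof}

\noindent\textbf{\textsf{Two further tools.}}
We rely on the following deterministic data structures.

\begin{theorem}[\cite{PT14}]\label{thm:fusion}
A set of $d$ integers of $w$ bits, where $w$ is the word size, can be maintained in $O(d)$ space so that insertion, membership and rank take $O(1+\log d/\log w)$ time each.
\end{theorem}

\begin{theorem}[\cite{GT85}]\label{thm:gt}
Consider a static rooted tree with $N$ nodes, all initially marked.
Any $q$ operations, each of which unmarks a non-root node or asks for the nearest marked ancestor of a node, can be performed in $O(N+q)$ total time.
\end{theorem}

\section{Algorithm for computing \texorpdfstring{$\Runs(\trie)$}{Runs(T)} and \texorpdfstring{$\Sq(\trie)$}{Sq(T)}}

The algorithm makes one pass for each of the two orders of the alphabet.
Unless both orders are mentioned, one of them is fixed, and all notions refer to it.

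\subsection{Overview of our algorithm}

A \emph{germ} is a pair $g=(Z,L)$, where $L$ is a Lyndon word and $Z$ is a proper, possibly empty, suffix of $L$.
Its \emph{period} is $p=|L|$.
The infinite string $ZL^\omega$ has period $p$, and its first $p$ characters form a rotation of $L$.
The only character that can be prepended to it while keeping the period $p$ is
\[
c(g)=L[p-|Z|]=(ZL)[p].
\]
A node $\bu$ is an \emph{anchor} of $g$ if
\begin{equation}\label{eq:anchor}
ZL\preceq\suf(\bu)\prec ZL^\omega .
\end{equation}
By Lemma~\ref{lem:interval}, this is equivalent to
\begin{equation}\label{eq:anchor2}
\text{$ZL$ is a prefix of $\suf(\bu)$}\quad\text{and}\quad\lambda(\anc(\bu,|Z|))=L .
\end{equation}
An anchor $\bu$ of $g$ is \emph{maximal} if $\child(\bu,c(g))=\nil$.
Let $\DGerm(\trie)$ be the set of germs that have an anchor.
Let $\MGerm(\trie)$ be the set of pairs $(g,\bu)$ in which $\bu$ is a maximal anchor of $g$.
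These sets play the parts of the distinct palindromes and the maximal palindromes in~\cite{MFI22}.
The next observation is immediate from~\eqref{eq:anchor}.

\begin{observation}\label{obs:step}
The anchors of a germ $g=(Z,L)$ have consecutive ranks.
If $|Z|+1<|L|$ and $c=c(g)$, then $(cZ,L)$ is a germ, and its anchors are exactly the $c$-children of the anchors of $g$.
\end{observation}

The following lemma is the Lyndon-root argument of Bannai et al.~\cite{Bannai17} in our terminology.
As in~\cite{EF21}, it selects the first Lyndon root of a repetition.

\begin{lemma}\label{lem:root}
Let $x$ be primitive, and let $xx$ be a prefix of $\suf(\bu)$.
Then there is exactly one choice of an order and a germ $(Z,L)$ of period $|x|$ for that order such that $\bu$ is an anchor of $(Z,L)$.
This germ satisfies $ZL^\omega=x^\omega$.
\end{lemma}
\begin{proof}
Suppose that $\bu$ is an anchor of $(Z,L)$ with $|L|=|x|$.
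Then $ZL^\omega$ starts with $x$ and has period $|x|$, so it equals $x^\omega$.
Hence $L$ is the rotation of $x$ by $|Z|$.
By (L2), each order has exactly one candidate: $L$ is the Lyndon rotation of $x$, say by $t$, and $Z=x[1..t]$.
The candidate is a germ, and $ZL$ is a prefix of $xx$.
So $\bu$ is an anchor of it iff $\suf(\bu)\prec x^\omega$.
The string $\suf(\bu)$ contains $\$$ and $x$ does not, so $\suf(\bu)$ and $x^\omega$ have a mismatch.
Therefore $\suf(\bu)\prec x^\omega$ holds for exactly one of the two orders.
\end{proof}

\begin{lemma}\label{lem:runs}
For both orders, take every $(g,\bu)\in\MGerm(\trie)$, let $p$ be the period of $g$, and output $(\bu,\ext(\bu,p),p)$ if $\ext(\bu,p)\ge2p$.
Then every output is a run, and every run is output exactly once.
\end{lemma}
\begin{proof}
If $\bu$ is an anchor of $g=(Z,L)$, then $\suf(\bu)[1..p]$ is a rotation of $L$, hence primitive, and $c(g)=\suf(\bu)[p]$.
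So every output is a run by Observation~\ref{obs:run}.
Conversely, let $(\bu,m,p)$ be a run.
By Lemma~\ref{lem:root}, $\bu$ is an anchor of a germ of period $p$ for exactly one choice of order and germ.
This anchor is maximal by Observation~\ref{obs:run}.
\end{proof}

It therefore suffices to enumerate $\MGerm(\trie)$, which we do as follows.

\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\textbf{Plan for enumerating $\DGerm(\trie)$ and $\MGerm(\trie)$}
\begin{itemize}
\item \textbf{Seeds.} For each distinct value $L$ of $\lambda$, find the interval of anchors of $(\varepsilon,L)$.
\item \textbf{Growth.} Given a germ $g=(Z,L)$ and its interval of anchors, let $c=c(g)$.
\begin{itemize}
\item Report the anchors that have no $c$-child, and skip all the others.
\item If some anchor has a $c$-child and $|Z|+1<|L|$, find the interval of anchors of $(cZ,L)$ and continue with this germ.
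\end{itemize}
\end{itemize}
\end{minipage}}
\end{center}

Passing from one interval to the next is a step of backward search~\cite{FM05,FLMM09}.
In $\STree(\trie)$, it follows the suffix links of the leaves in reverse, as in~\cite{MFI22}.

\begin{example}
Let the leaves of $\trie$ spell $\mathtt{baba\$}$, $\mathtt{babaa\$}$ and $\mathtt{cab\$}$, with $\$\prec\mathtt a\prec\mathtt b\prec\mathtt c$.
The nodes $\bv_1,\dots,\bv_{12}$ spell
\[
\mathtt{\$},\ \mathtt{a\$},\ \mathtt{aa\$},\ \mathtt{ab\$},\ \mathtt{aba\$},\ \mathtt{abaa\$},\ \mathtt{b\$},\ \mathtt{ba\$},\ \mathtt{baa\$},\ \mathtt{baba\$},\ \mathtt{babaa\$},\ \mathtt{cab\$}.
\]
The germ $g=(\varepsilon,\mathtt{ab})$ has anchors $\bv_4,\bv_5,\bv_6$, and $c(g)=\mathtt b$.
Only $\bv_4$ is maximal, and it gives no run because $\ext(\bv_4,2)=2$.
The $\mathtt b$-children of $\bv_5$ and $\bv_6$ are $\bv_{10}$ and $\bv_{11}$, the anchors of $(\mathtt b,\mathtt{ab})$.
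Both are maximal, and they give the runs $(\bv_{10},4,2)$ and $(\bv_{11},4,2)$.
\end{example}

\subsection{The number of germs}

The following lemma is the heart of the analysis.
When two germs share an anchor, the shorter one also has an anchor closer to the root.

\begin{lemma}\label{lem:key}
Let $\bu$ be an anchor of two different germs $g=(Z,L)$ and $g'=(Z',L')$ with $|Z|\le|Z'|$. Then
\begin{enumerate}
\item[(i)] $ZL$ is a prefix of $Z'$, and
\item[(ii)] $\anc(\bu,|L'|)$ is an anchor of $g$.
\end{enumerate}
\end{lemma}
\begin{proof}
By~\eqref{eq:anchor2}, a germ with anchor $\bu$ is determined by the length of its first component.
So $|Z|<|Z'|$, and we can write
\[
Z'=ZY,\qquad \suf(\bu)=ZYL'X,
\]
with $Y$ non-empty.
Since $Y$ is a suffix of $Z'$, it is a proper suffix of $L'$.

(i) Let $\bv=\anc(\bu,|Z|)$. By (L1),
\[
\suf(\anc(\bv,|Y|))=L'X\prec YL'X=\suf(\bv).
\]
The definition of $\lambda$ gives $|\lambda(\bv)|\le|Y|$.
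As $\lambda(\bv)=L$, the string $ZL$ is a prefix of $ZY=Z'$.

(ii) The string $Z'L'$ ends with $Z'$, because $Z'$ is a suffix of $L'$.
Deleting the first $|L'|$ characters of $\suf(\bu)=Z'L'X$ therefore leaves
\[
\suf(\anc(\bu,|L'|))=Z'X .
\]
Moreover $X\prec L'X$, since $\lambda(\anc(\bu,|Z'|))=L'$.
Using (i) for the first inequality and~\eqref{eq:anchor} for the last, we obtain
\[
ZL\preceq Z'X\prec Z'L'X=\suf(\bu)\prec ZL^\omega .
\]
So $\anc(\bu,|L'|)$ satisfies~\eqref{eq:anchor} for $g$.
\end{proof}

\begin{theorem}\label{thm:count}
For each order, the following hold.
\begin{enumerate}
\item[(a)] $|\DGerm(\trie)|\le n$.
\item[(b)] Each node is an anchor of at most $1+\log n$ germs.
\item[(c)] $|\MGerm(\trie)|\le n$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) Assign to each germ in $\DGerm(\trie)$ one of its anchors of minimum depth.
This is a non-root node.
If two germs were assigned the same node, Lemma~\ref{lem:key}(ii) would give one of them an anchor of smaller depth.
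So the assignment is injective.

(b) In the setting of Lemma~\ref{lem:key}, we have $|Z'L'|>2|Z'|\ge2|ZL|$.
Thus the lengths $|ZL|$ of the germs with a common anchor at least double from one to the next.
They all lie in $[1..n]$.

(c) Map a pair $(g,\bu)\in\MGerm(\trie)$ with $g=(Z,L)$ to the non-root node $\bv=\anc(\bu,|Z|)$.
Suppose that $(g',\bu')\in\MGerm(\trie)$, with $g'=(Z',L')$ and $|Z|\le|Z'|$, is also mapped to $\bv$.
Then $L=L'=\lambda(\bv)$, $\suf(\bu)=Z\,\suf(\bv)$ and $\suf(\bu')=Z'\,\suf(\bv)$.
If $|Z|<|Z'|$, then $c(g)Z$ is a suffix of $Z'$, so some ancestor of $\bu'$ spells $c(g)\,\suf(\bu)$.
This contradicts the maximality of $\bu$.
Hence $Z=Z'$, and the two pairs coincide.
\end{proof}

We cannot afford to visit every anchor of every germ.
A Fibonacci word of length $n$ has $\Theta(n\log n)$ occurrences of squares $xx$ with $x$ primitive~\cite{Crochemore81}.
By Lemma~\ref{lem:root}, each of them yields its own pair of a germ and an anchor for one of the two orders.

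\subsection{Preprocessing phase}

We build $\STree(\trie)$ and the level ancestor and LCA structures, and compute all ranks and all lengths $|\lambda(\bv)|$.
By Theorems~\ref{thm:stree} and~\ref{thm:lyndon}, this takes $O(n)$ time.
Three more items are needed.

\medskip\noindent\textbf{\textsf{Seed intervals.}}
We have $\lambda(\bv_i)=\lambda(\bv_{i+1})$ iff the two words have the same length $p$ and $\lcp(\suf(\bv_i),\suf(\bv_{i+1}))\ge p$.
This test takes $O(1)$ time.
One scan therefore splits $[1..n]$ into maximal intervals on which $\lambda$ is constant.
By Lemma~\ref{lem:interval}, these are exactly the anchor intervals of the germs $(\varepsilon,L)\in\DGerm(\trie)$.

\medskip\noindent\textbf{\textsf{Jump-array.}}
This is a variant of the jump-arrays of~\cite{MFI22}.
For $\bw=\child(\bv_i,c)$, let $\jump(\bw)$ be the largest $j\ge i$ such that all of $\bv_i,\dots,\bv_j$ have a $c$-child.

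\begin{observation}\label{obs:adjacent}
If both $\bv_i$ and $\bv_{i+1}$ have a $c$-child, then
$\rank(\child(\bv_{i+1},c))=\rank(\child(\bv_i,c))+1$.
\end{observation}

Indeed, a node ranked strictly between the two children would spell $c\,\suf(\bx)$ with $\suf(\bv_i)\prec\suf(\bx)\prec\suf(\bv_{i+1})$, which is impossible.

We compute $\jump(\bv_k)$ for $k=n,\dots,1$, leaving out the child of the root.
Let $\bv_k$ be the $c$-child of $\bv_i$.
If $k<n$, $i<n$ and $\bv_{k+1}$ is the $c$-child of $\bv_{i+1}$, then $\jump(\bv_k)=\jump(\bv_{k+1})$.
Otherwise, Observation~\ref{obs:adjacent} gives $\jump(\bv_k)=i$.
The test only reads the parent and the edge label of $\bv_{k+1}$, so the total time is $O(n)$.

\medskip\noindent\textbf{\textsf{Child dictionaries.}}
For a palindrome, the character to prepend is the one that follows it in the suffix tree, and~\cite{MFI22} uses this to precompute the position where each search starts.
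For a germ, the character $c(g)$ is unrelated to the next suffix tree edge, so we ask $\child$ queries instead.
Theorem~\ref{thm:count}(b) will make them cheap without hashing.

\begin{lemma}\label{lem:child}
After deterministic $O(n)$-time preprocessing, any sequence of $q$ queries $\child(\bu,c)$ in which each node $\bu$ is queried $O(\log n)$ times can be answered online in $O(n+q)$ total time and $O(n)$ space.
\end{lemma}
\begin{proof}
One radix sort gives each node an array of its children, sorted by label.
At a node with at most $\log^2n$ children, we also insert the labels into the structure of Theorem~\ref{thm:fusion}.
Each operation on it takes $O(1)$ time, since $w=\Theta(\log n)$.
A membership query and a rank query then locate the child in the array.
At every other node we use binary search.
There are fewer than $n/\log^2n$ such nodes, and each receives $O(\log n)$ queries that cost $O(\log n)$ time each.
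These queries take $O(n)$ time in total.
\end{proof}

\subsection{Computing phase}

We represent a germ $g=(Z,L)\in\DGerm(\trie)$ by its period $p$, the length $t=|Z|$, and the interval $[l..r]$ of the ranks of its anchors.
The character $c(g)=\suf(\bv_l)[p]$ is then available in $O(1)$ time.
Algorithm~\ref{alg:scan} performs one growth step.

\begin{algorithm}[ht]
\caption{$\mathsf{Scan}(l,r,c)$}\label{alg:scan}
$i\leftarrow l$;\quad $l'\leftarrow\nil$;\quad $r'\leftarrow\nil$\;
\While{$i\le r$}{
  $\bw\leftarrow\child(\bv_i,c)$\;
  \eIf{$\bw=\nil$}{
    report $\bv_i$\;
    $i\leftarrow i+1$\;
  }{
    $j\leftarrow\min\{\jump(\bw),r\}$\;
    \lIf{$l'=\nil$}{$l'\leftarrow\rank(\bw)$}
    $r'\leftarrow\rank(\bw)+j-i$\;
    $i\leftarrow j+1$\;
  }
}
\Return $(l',r')$\;
\end{algorithm}

\begin{lemma}\label{lem:scan}
Let $[l..r]$ be the anchor interval of $g=(Z,L)$, let $c=c(g)$, and let $k$ be the number of maximal anchors of $g$.
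\begin{enumerate}
\item[(i)] $\mathsf{Scan}(l,r,c)$ reports exactly the maximal anchors of $g$.
\item[(ii)] If $|Z|+1<|L|$, it returns the anchor interval of $(cZ,L)$, or $(\nil,\nil)$ if that germ has no anchor.
\item[(iii)] It makes at most $2k+1$ iterations, and its $\child$ queries are at distinct anchors of $g$.
\end{enumerate}
\end{lemma}
\begin{proof}
An iteration either reports one node without a $c$-child, or passes over a block $\bv_i,\dots,\bv_j$ of nodes that all have one.
Together the iterations partition $[l..r]$, which proves (i).

By Observation~\ref{obs:adjacent}, the $c$-child of $\bv_j$ has rank $\rank(\bw)+j-i$.
So at the end, $l'$ and $r'$ are the ranks of the $c$-children of the first and the last non-maximal anchor, if there is any.
Prepending $c$ preserves the lexicographic order, so (ii) follows from Observation~\ref{obs:step}.

After a block has been passed over, either the loop ends or the next node has no $c$-child, by the definition of $\jump$.
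Hence at most $k+1$ blocks are passed over, and $k$ further iterations report a node.
Since $i$ increases in every iteration, (iii) follows.
\end{proof}

For each seed interval $[l..r]$, we set $p=|\lambda(\bv_l)|$ and $t=0$, and call $\mathsf{Scan}(l,r,\suf(\bv_l)[p])$.
If the call returns an interval $[l'..r']$ and $t+1<p$, we replace $(l,r,t)$ by $(l',r',t+1)$ and repeat.
Otherwise we move to the next seed.
For each reported node $\bu$, we output $(\bu,\ext(\bu,p),p)$ if $\ext(\bu,p)\ge2p$.

\begin{theorem}\label{thm:runs}
All runs of a trie with $n$ edges, whose labels are integers bounded by a polynomial in $n$, can be computed deterministically in $O(n)$ time and space.
\end{theorem}
\begin{proof}
Consider the pass for one order.
By Observation~\ref{obs:step}, if $(cZ,L)$ has an anchor then so does $(Z,L)$.
Thus the members of $\DGerm(\trie)$ with second component $L$ are those with $|Z|=0,1,\dots,t_L$, for some $t_L<|L|$.
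By Lemma~\ref{lem:scan}(ii), the pass calls $\mathsf{Scan}$ exactly once for each member of $\DGerm(\trie)$.
By Lemma~\ref{lem:scan}(i), it enumerates $\MGerm(\trie)$.
Lemma~\ref{lem:runs} then shows that the two passes together output each run exactly once, and nothing else.

Preprocessing takes $O(n)$ time and space.
By Lemma~\ref{lem:scan}(iii) and Theorem~\ref{thm:count}(a) and (c), the number of iterations in a pass is at most
\[
2\,|\MGerm(\trie)|+|\DGerm(\trie)|\le3n .
\]
Each iteration takes one $\child$ query and $O(1)$ further time, including the evaluation of $\ext$.
By Lemma~\ref{lem:scan}(iii) and Theorem~\ref{thm:count}(b), a pass queries each node at most $1+\log n$ times.
So Lemma~\ref{lem:child} answers all the queries in $O(n)$ time.
\end{proof}

\subsection{Computing \texorpdfstring{$\Sq(\trie)$}{Sq(T)}}

On strings, Crochemore et al.~\cite{Crochemore14} extract the distinct squares by grouping the runs according to their Lyndon roots.
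Here the germs already provide a grouping, and one anchor of each germ is enough.

\begin{theorem}\label{thm:squares}
Under the assumptions of Theorem~\ref{thm:runs}, one occurrence of each square in $\Sq(\trie)$ can be computed deterministically in $O(n)$ time and space.
Within the same bounds, the loci of all these squares can be made explicit in $\STree(\trie)$.
\end{theorem}
\begin{proof}
Whenever a pass visits a germ with period $p$ and anchor interval $[l..r]$, we list the pairs $(\bv_r,2kp)$ for all $k\ge1$ with $2kp\le\ext(\bv_r,p)$.
Such a pair stands for the square $x^{2k}$, where $x=\suf(\bv_r)[1..p]$ is primitive.

Every square is listed.
Indeed, let $x^{2k}$ be a prefix of $\suf(\bu)$, with $x$ primitive and $p=|x|$.
By Lemma~\ref{lem:root}, for one of the orders $\bu$ is an anchor of a germ $(Z,L)$ of period $p$ with $ZL^\omega=x^\omega$.
The last anchor $\bv_r$ of this germ satisfies $\suf(\bu)\preceq\suf(\bv_r)\prec x^\omega$.
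Both outer strings begin with $x^{2k}$, so the middle one does too.
Hence $\ext(\bv_r,p)\ge2kp$.

No square is listed twice in one pass.
The square determines $x$ and $k$, and $x$ determines the germ by (L2).
By Lemma~\ref{lem:fs}, the two passes list at most $4n$ pairs.

It remains to locate the pairs in $\STree(\trie)$ and to remove duplicates.
For a pair $(\bu,d)$, we need the highest node of string depth at least $d$ on the path to the leaf of $\bu$.
These are offline weighted ancestor queries, which we answer in the standard way.
Mark all nodes of $\STree(\trie)$, and process the pairs by decreasing $d$.
Before processing a value $d$, unmark the nodes whose parent has string depth at least $d$.
The answer is then the nearest marked ancestor of the leaf.
With radix sort and Theorem~\ref{thm:gt}, this takes $O(n)$ time.
Two pairs stand for the same square iff they have the same answer and the same $d$.
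One more radix sort removes the duplicates and orders the loci along each edge, so that the edges can be subdivided in $O(n)$ time.
\end{proof}

\section{Answering queries to find repetitions in suffix-paths}

The strings stored in $\trie$ are the strings $\suf(\bu)$, and their total length can be $\Theta(n^2)$.
We show that the repetitions of any one of them can be reported without reading the string.
In both results below, each node holds a list and a pointer to its nearest proper ancestor with a non-empty list.
A query at $\bu$ then reads the lists of all ancestors of $\bu$ in $O(1+k)$ time, where $k$ is their total length.
The pointers are set by one traversal of $\trie$.

\subsection{Runs in a suffix-path}

\begin{theorem}\label{thm:qruns}
There is an $O(n)$-space data structure, built in $O(n)$ time, that reports the $k$ runs of the string $\suf(\bu)$ in $O(1+k)$ time for any given node $\bu$.
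\end{theorem}
\begin{proof}
For a run $(\bx,m,p)$ of $\trie$, call $\anc(\bx,m)$ its \emph{top} and $\anc(\bx,m-2p)$ its \emph{gate}.
We store each run in the list of its gate.
Given $\bu$, we take every run $(\bx,m,p)$ whose gate is an ancestor of $\bu$.
For each one, we report the path from the LCA $\by$ of $\bu$ and $\bx$ to the top of the run, with period $p$.

Each reported path is a run of $\suf(\bu)$.
The node $\by$ lies between $\bx$ and the gate, so the path has length at least $2p$, and its smallest period is $p$ by (L3).
It cannot be extended towards the root, because the run of $\trie$ cannot.
If $\by=\bu$, it starts at the first position of $\suf(\bu)$.
Otherwise, let $\by'$ be the child of $\by$ towards $\bu$.
If $\by=\bx$, no child of $\by$ continues the period.
If $\by\ne\bx$, the only child that continues it is the one towards $\bx$, and this is not $\by'$.
So the path cannot be extended towards $\bu$ either.

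Conversely, take a run of $\suf(\bu)$ with period $p$, and extend its path downwards in $\trie$ for as long as some child continues the period.
This gives a run of $\trie$ with the same top and period, whose gate is an ancestor of $\bu$.
The path reported for it is the given one, because two runs of a string with the same end and the same period coincide.

Finally, suppose that two runs of $\trie$ yield the same reported path.
They have the same top and period, and their gates are ancestors of $\bu$ of the same depth, so the gates are equal.
The downward extension from a gate is unique, so the two runs are equal.
\end{proof}

\subsection{Distinct squares in a suffix-path}

The next proof follows the treatment of distinct palindromes in~\cite{MFI22}, with two candidates per node instead of one.

\begin{theorem}\label{thm:qsq}
There is an $O(n)$-space data structure, built in $O(n)$ time, that reports the $k$ distinct squares of the string $\suf(\bu)$ in $O(1+k)$ time for any given node $\bu$.
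\end{theorem}
\begin{proof}
A square that occurs in $\suf(\bu)$ is new at exactly one ancestor of $\bu$.
So it suffices to store at each node $\bx$ the lengths of the squares that are new at $\bx$.

If a square is new at $\bx$, then so is every longer square that is a prefix of $\suf(\bx)$.
By Lemma~\ref{lem:fs}, the new squares at $\bx$ are therefore among the two longest square prefixes of $\suf(\bx)$.
These \emph{candidates} are the two lowest square loci above the leaf of $\bx$ in the tree of Theorem~\ref{thm:squares}.
One traversal of that tree finds the candidates of all nodes.

We then traverse $\trie$ depth-first, keeping one flag for each square.
The invariant is that, on entering $\bx$, the flagged squares are those occurring in the string of the parent of $\bx$.
The new squares at $\bx$ are thus exactly its unflagged candidates.
We record and flag them on entering $\bx$, and clear their flags on leaving it.
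This maintains the invariant in $O(1)$ time per node.
\end{proof}

Accumulating the lists of Theorems~\ref{thm:qruns} and~\ref{thm:qsq} from the root downwards gives the following.

\begin{corollary}
The number of runs, the number of distinct squares, and a longest square (if any) of $\suf(\bu)$ can be computed for all nodes $\bu$ in $O(n)$ total time.
\end{corollary}

\section{Conclusions and open questions}

We have shown that the runs and the distinct squares of a trie over a polynomial integer alphabet can be computed deterministically in optimal $O(n)$ time.
For runs, this settles the problem posed by Sugahara et al.~\cite{Sugahara21}.

Over a general ordered alphabet with $\sigma$ distinct labels, replacing the labels by their ranks first gives $O(n\log\sigma)$ time.
Sugahara et al.\ also ask about this setting, and we do not resolve it.
In particular, we do not know whether the linear bound of Ellert and Fischer~\cite{EF21} extends to tries whose children are given in sorted order.
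The bounds of Theorem~\ref{thm:count} hold over any alphabet, but our algorithm needs the sorted suffixes.

Our algorithm is offline.
Shibata et al.~\cite{Shibata26} maintain the palindromes of a trie under insertions and deletions of leaves, and it would be interesting to do the same for germs and runs.

An unrooted tree can have $\Theta(n^{4/3})$ distinct squares~\cite{Crochemore12}, and they can be counted in $O(n\log^2n)$ time~\cite{Kociumaka14}.
We do not know whether they can be counted in linear time.

\end{document}
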